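\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bze}{\boldsymbol\zeta}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Stability of linear switching systems:\\ The discretization error is quadratic for every dwell time}
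\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the error made in the Lyapunov exponent of a continuous-time linear switching system when the lengths of the switching intervals are restricted to a grid with step~$h$. Mejstrik and Protasov obtained a bound of order $h^2/m$ for systems with dwell time $m>0$. Without dwell time the known bound is linear in~$h$. We prove that the error is at most $Ch^2$ with $C$ independent of the dwell time, the case $m=0$ included. The control set may be infinite or reducible, and $C$ is bounded a priori by the dimension and the norms of the matrices. In terms of an extremal multinorm, $C$ grows at most like $\min\{n,\,d\ln d\}$ for $n$ matrices of size~$d$. Examples show that the order $h^2$ and the factor $n$ are sharp, and that the factor $d\ln d$ is sharp up to the logarithm.
\end{abstract}

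\section{Introduction}

The subject of this paper is the linear switching system
\begin{equation}\label{eq.main}
\dot\bx(t)=A(t)\bx(t),\qquad A(t)\in\cA,\qquad t\ge0 .
\end{equation}
Its \emph{control set} $\cA$ is a nonempty bounded set of real $d\times d$ matrices, called \emph{modes}. Their number $n$ may be infinite. The \emph{switching law} $A(\cdot)$ is piecewise constant and keeps each of its values for a time at least $m$. The \emph{dwell time} $m$ is any nonnegative number, so that $m=0$ corresponds to unrestricted switching.

\subsection{Statement of the problem}

We call
\[
\Pi=e^{t_NA_N}\cdots e^{t_1A_1},\qquad A_k\in\cA,\quad A_{k+1}\ne A_k,\quad t_k\ge m,
\]
an \emph{admissible product} of \emph{duration} $T(\Pi)=\sum_kt_k$. The \emph{Lyapunov exponent} $\sigma$ is the infimum of those $\alpha$ for which $e^{-\alpha T(\Pi)}\|\Pi\|$ is bounded over all admissible products. The system is uniformly exponentially stable precisely when $\sigma<0$.

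Fix a step $h>0$. An admissible product is a \emph{grid product} if every $t_k$ lies in $m+h\NN_0$, where $\NN_0=\{0,1,2,\ldots\}$. Let $\sigma_h$ be defined like $\sigma$, but with grid products only. This is the logarithm of the Markovian joint spectral radius of the $h$-discretization considered in~\cite{MP24}. For $m=0$ it equals $h^{-1}\ln\hat\rho(e^{h\cA})$, where $\hat\rho$ is the usual joint spectral radius. For finite control sets $\sigma_h$ can often be found exactly by the invariant polytope algorithm~\cite{CGP18,GP13}. Clearly $\sigma_h\le\sigma$, and the problem is to bound the difference.

For $m=0$, Guglielmi, Laglia and Protasov~\cite{GLP17} proved that $\sigma-\sigma_h=O(h)$ for compact irreducible control sets. Discretization of systems with dwell time was studied in~\cite{CGPS21}. Related questions are the approximation of reachable sets of bilinear systems~\cite{PV09} and the accuracy of Euler schemes~\cite{Ma26,PJ16}. The closest result is due to Mejstrik and Protasov~\cite{MP24}: for an irreducible system with $m>0$,
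\begin{equation}\label{eq.MP}
\sigma\ \le\ \sigma_h-\frac1m\ln\Bigl(1-\frac{h^2}{8}\max_{A\in\cA}\bigl\|(A-\sigma_hI)^2\bigr\|_A\Bigr),
\end{equation}
provided the argument of the logarithm is positive. Here $\{\|\cdot\|_A\}$ is an extremal multinorm of the discretization. The error term is of order $h^2/m$. It is only linear when $m=h$, and it gives nothing for $m=0$. Moreover, the multinorm depends on $h$ and is not known beforehand.

\subsection{Overview of the main results}

We show that the quadratic rate does not depend on the presence of a dwell time. For every bounded control set, every $m\ge0$ and every $h>0$,
\[
0\ \le\ \sigma-\sigma_h\ \le\ C(d)\,\sup_{A\in\cA}\|A\|^3\,h^2 ,
\]
where $\|\cdot\|$ is any operator norm and $C(d)$ grows polynomially in~$d$ (Theorem~\ref{th.apriori}). This follows from Theorem~\ref{th.main}, which, like~\eqref{eq.MP}, is stated in terms of a multinorm. If $a$ bounds the norms of the matrices $A-\sigma_hI$ in an extremal multinorm, then
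\[
\sigma-\sigma_h\ \le\ \min\bigl\{5n,\ Cd(1+\ln d)\bigr\}\,a^3h^2
\]
with an absolute constant $C$. One consequence is that imposing a dwell time $m$ lowers the Lyapunov exponent by only $O(m^2)$.

In~\cite{MP24} each switching interval is rounded separately, at a cost of order $h^2$ per switch. We round all intervals of a long piece of the switching law together, at random, so that their errors cancel. For finite control sets one random shift of the grid per mode suffices. This is Madow's systematic sampling~\cite{M49}, a randomized relative of sum-up rounding~\cite{SBD12}. Cancellation by averaging is also familiar from randomized product formulas~\cite{COS19}.

For arbitrary control sets we first optimize the switching times and then use the second-order condition at the optimum. Conditions of this kind are classical in bang-bang control; see~\cite{HM14} and the references there. We combine the condition with a discrete Riccati argument and with a vector balancing theorem of Kulkarni, Reis and Rothvoss~\cite{KRR24}. The Riccati step was suggested by trace estimates for convex Hamiltonian flows~\cite{CE22}.

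\subsection{The structure of the paper}

Section~\ref{sec.pre} collects facts on multinorms and on rounding. The results are stated in Section~\ref{sec.main} and proved in Section~\ref{sec.proofs}. Section~\ref{sec.ex} contains the examples that show their sharpness.

We write $(\cdot,\cdot)$ for the scalar product, $|\cdot|$ for the Euclidean norm, $\rho(X)$ for the spectral radius, and $\preceq$ for the semidefinite order. The letter $C$ stands for positive absolute constants, which may change from line to line.

\section{Preliminary facts. Multinorms and random rounding}\label{sec.pre}

\begin{definition}
A family of norms $\{\|\cdot\|_A\}_{A\in\cA}$ in $\RR^d$ is a \emph{$\mu$-multinorm} if
\begin{equation}\label{eq.multi}
\|e^{hA}\bx\|_A\le e^{\mu h}\|\bx\|_A,\qquad \|e^{mA}\bx\|_A\le e^{\mu m}\|\bx\|_B
\end{equation}
for all $\bx\in\RR^d$ and $A,B\in\cA$, $B\neq A$, and if the number
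\[
a=\sup_{A\in\cA}\|A-\mu I\|_A
\]
is finite. It is \emph{extremal} if $\mu=\sigma_h$.
\end{definition}

For $m=0$ all norms of the family coincide. The following standard construction requires no irreducibility.

\begin{lemma}\label{l.exist}
A $\mu$-multinorm exists for every $\mu>\sigma_h$.
\end{lemma}

\begin{proof}
Put $\|\bx\|_A=\sup e^{-\mu(T(\Pi)+kh)}|\Pi e^{khA}\bx|$. The supremum is over $k\in\NN_0$ and over all $\Pi$ that are either empty or grid products whose rightmost mode is not~$A$. For such $\Pi$, the product $\Pi e^{(m+kh)A}$ is a grid product, and the matrices $e^{-mA}$ are uniformly bounded. Hence these norms are equivalent to $|\cdot|$ uniformly in $A$, so $a<\infty$. Both inequalities~\eqref{eq.multi} follow from the definition.
\end{proof}

If $a=0$, then $\cA=\{\mu I\}$ and $\sigma=\mu$. Otherwise we may replace each $A$ by $(A-\mu I)/a$ and the pair $(m,h)$ by $(am,ah)$. This turns $\sigma$ into $(\sigma-\mu)/a$ and gives a system with $\mu=0$ and $a=1$, which we call \emph{normalized}. The next lemma records the two known rates~\cite{GLP17,MP24} in the form we need.

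\begin{lemma}\label{l.known}
For a normalized system, $\|\bx\|_A\le e^m\|\bx\|_B$ for all $A,B\in\cA$, and $\sigma\le1$. If $h\le1$, then for all $s\ge0$ and $A\in\cA$,
\begin{equation}\label{eq.known}
\|e^{sA}\|_A\le\exp\min\Bigl\{\frac{h^2}7,\frac{4hs}7\Bigr\},\qquad\text{and}\qquad
\sigma\le\min\Bigl\{\frac{h^2}{7m},\frac{4h}7\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
For $B\ne A$ we have $\|\bx\|_A\le e^m\|e^{mA}\bx\|_A\le e^m\|\bx\|_B$. Thus the norms are uniformly equivalent. For $t\ge m$ we have $\|e^{tA}\bx\|_A\le\|e^{(t-m)A}\|_A\|\bx\|_B$, so $\|e^{sA}\|_A\le e^s$ gives $\sigma\le1$.

Let $h\le1$ and $M=\max_{0\le s\le h}\|e^{sA}\|_A$. Linear interpolation between $I$ and $e^{hA}$ gives $\|e^{sA}\|_A\le1+\frac12s(h-s)M$ on $[0,h]$. Hence $M\le1+M/8$, that is, $M\le\frac87$. This proves the first inequality for $s\le h$, and it extends to all $s$ because $\|e^{hA}\|_A\le1$. The second follows, since an admissible product of duration $T$ has at most $T/m$ factors.
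\end{proof}

The one deep result that we use is the following consequence of~\cite[Theorem~1]{KRR24}.

\medskip\noindent\textbf{Theorem A}~\cite{KRR24}.
\emph{For any vectors $\bv_1,\ldots,\bv_N$ of norm at most one in a finite-dimensional Euclidean space, there are random signs $\epsilon_1,\ldots,\epsilon_N\in\{-1,1\}$ such that, for every $k\le N$ and every unit vector $\bze$,}
\[
\EE\exp\Bigl(\tfrac1{100}\bigl(\textstyle\sum_{l\le k}\epsilon_l\bv_l,\bze\bigr)^2\Bigr)\le2 .
\]

By a \emph{rounding} of $\theta\in[0,1]^N$ we mean a random vector $c\in\RR^N$ with $\EE c=0$ and $\theta+c\in\{0,1\}^N$. We pass from signs to roundings by the bitwise argument of~\cite{LSV86}.

\begin{lemma}\label{l.round}
Let $|\bv_l|\le1$ for $l=1,\ldots,N$. Every $\theta\in[0,1]^N$ has a rounding $c$ such that
\[
\EE\bigl(\textstyle\sum_{l\le k}c_l\bv_l,\bze\bigr)^2\le24|\bze|^2\qquad\text{for all $k$ and $\bze$.}
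\]
\end{lemma}

\begin{proof}
By Jensen's inequality, the second moments in Theorem~A are at most $100\ln2<70$. Multiplying all signs by one independent symmetric sign, we may assume that they have mean zero.

Let first $\theta\in2^{-r}\NN_0^N$. For $i=r,r-1,\ldots,1$, take the coordinates of the current vector that are odd multiples of $2^{-i}$. Apply Theorem~A to the corresponding subsequence of the $\bv_l$, and add $2^{-i}\epsilon_l$ to those coordinates. The result lies in $2^{1-i}\NN_0^N\cap[0,1]^N$. These steps are martingale increments, so the second moment of the total is at most $70\sum_{i\ge1}4^{-i}|\bze|^2\le24|\bze|^2$. A general $\theta$ is a limit of dyadic ones, and the set of probability distributions on $\{0,1\}^N$ is compact.
\end{proof}

\section{The fundamental theorem}\label{sec.main}

\begin{theorem}\label{th.main}
Let $\cA$ be a bounded set of $n\le\infty$ matrices of size $d$, let $m\ge0$ and $h>0$. For every $\mu$-multinorm, with $a=\sup_{A\in\cA}\|A-\mu I\|_A$, we have
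\begin{align}
\sigma_h\ \le\ \sigma\ &\le\ \mu+5\,n\,a^3h^2,\label{eq.n}\\
\sigma_h\ \le\ \sigma\ &\le\ \mu+C\,d\,(1+\ln d)\,a^3h^2,\label{eq.d}
\end{align}
where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
The polytopes produced by the invariant polytope algorithm define an extremal multinorm, and $a$ is then found by linear programming, as is the constant in~\eqref{eq.MP}. So~\eqref{eq.n} is a computable estimate that needs no new data. In particular, the system is stable for the given $m\ge0$ as soon as $\mu+5na^3h^2<0$. For large $m$ the bound~\eqref{eq.MP} is the smaller one, and the two should be used together.
\end{remark}

The multinorm can be eliminated. Put $\nu=\min\{n,\,d(1+\ln d)\}$ and $\|\cA\|=\sup_{A\in\cA}\|A\|$, where $\|\cdot\|$ is an arbitrary operator norm.

\begin{theorem}\label{th.apriori}
For every bounded control set, every $m\ge0$ and every $h>0$,
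\begin{equation}\label{eq.apriori}
0\ \le\ \sigma-\sigma_h\ \le\ C\,\nu\,d^3\,\|\cA\|^3h^2 .
\end{equation}
If the number $r=\sup_{A\in\cA}\rho(A-\sigma_hI)$ satisfies $1300\,dhr<1$, then $\|\cA\|$ can be replaced by~$r$.
\end{theorem}

Let $\sigma(m)$ denote the Lyapunov exponent as a function of the dwell time. Every product of the matrices $e^{mA}$ is admissible for dwell time $m$, once equal neighbours are merged. So Theorem~\ref{th.apriori}, applied to the unrestricted system with step $m$, yields the following.

\begin{corollary}\label{c.dwell}
For every bounded control set, $\ 0\le\sigma(0)-\sigma(m)\le C\nu d^3\|\cA\|^3m^2$.
\end{corollary}

\begin{remark}\label{r.sharp}
The order $h^2$ cannot be improved for any $m\ge0$, and neither can the order $m^2$ in Corollary~\ref{c.dwell} (Example~\ref{ex.order}). The factor $n$ in~\eqref{eq.n} is optimal up to a constant, and the factor in~\eqref{eq.d} cannot be smaller than a constant times $d$ (Example~\ref{ex.dim}, where $m=0$). We do not know whether the logarithm in~\eqref{eq.d} can be removed. We do not claim that the power of $d$ in~\eqref{eq.apriori} is optimal.
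\end{remark}

\section{Proofs of the main results}\label{sec.proofs}

In Sections~\ref{ss.win}--\ref{ss.d} the system is normalized. We also assume $h\le1$, since otherwise $\sigma\le1\le h^2$ by Lemma~\ref{l.known}. We have to show that $\sigma\le5nh^2$ and $\sigma\le Cd(1+\ln d)h^2$.

\subsection{Windows}\label{ss.win}

A \emph{window} is a product
\begin{equation}\label{eq.win}
W(s)=e^{s_NA_N}e^{mA_N}\cdots e^{s_1A_1}e^{mA_1}\,e^{s_0A_0},\qquad A_k\ne A_{k-1},\quad s_k\ge0 .
\end{equation}
The numbers $s_k$ are its \emph{free times}, and its duration is $Nm+\sum_ks_k$. For a matrix $X$, let $\|X\|_\circ$ be its norm as an operator from $(\RR^d,\|\cdot\|_{A_0})$ to $(\RR^d,\|\cdot\|_{A_N})$. By~\eqref{eq.multi},
\begin{equation}\label{eq.grid}
\|W(s)\|_\circ\le1\qquad\text{if all }s_k\in h\NN_0 .
\end{equation}
When a window is fixed, $\|\cdot\|$ means $\|\cdot\|_{A_0}$. By Lemma~\ref{l.known},
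\begin{equation}\label{eq.ref}
\|A\|\le e^{2m}\quad(A\in\cA),\qquad\|X\|_\circ\le e^m\|X\| .
\end{equation}

\begin{lemma}\label{l.cut}
Let $L>m$ and $\delta\ge0$. If $\|W\|_\circ\le1+\delta$ for all windows of duration at most $L$, then $\sigma\le\delta/(L-m)$.
\end{lemma}

\begin{proof}
Removing the initial factor $e^{mA_1}$ from an admissible product of duration $T$ leaves a window. Cut it at time $L$. If the cut falls inside a factor $e^{mA_k}$, move it back to the start of that factor. Repeating this, we obtain at most $1+T/(L-m)$ windows of duration at most $L$, each ending with the mode with which the next one starts. Multiply their bounds and use the uniform equivalence of the norms.
\end{proof}

\subsection{Finite control sets}

We show that every short window is close to an average of windows with free times in~$h\NN_0$.

\begin{proof}[Proof of~\eqref{eq.n}]
If $n=1$, then $\sigma\le0$ by the first inequality in~\eqref{eq.known}. Let $2\le n<\infty$. If $m\ge\frac1{70}$ or $nh\ge\frac4{35}$, the second inequality in~\eqref{eq.known} gives $\sigma\le5nh^2$. So assume that $m<\frac1{70}$ and $nh<\frac4{35}$, and put $L=\frac13$, $\alpha=e^{2m}$. Then $\alpha(L+nh)\le\frac12$.

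Take a window $W$ of duration at most $L$. We round the free times of one mode after another. Each of the $n$ steps will change the duration by less than $h$, so all windows that occur have duration at most $L+nh$.

Let $V$ be the current window and $A$ the mode to be rounded. Write
\[
V=e^{t_KA}\,Y_K\,e^{t_{K-1}A}\cdots Y_1\,e^{t_0A},
\]
where $t_0,\ldots,t_K$ are the free times of the mode $A$ and the $Y_k$ collect all remaining factors. If $V$ does not start or end with a free factor of this mode, we put $t_0=0$ or $t_K=0$. Regard $V$ as a function of the partial sums $\tau_k=t_0+\dots+t_k$. Choose $\vartheta$ uniformly in $[0,1)$, independently of the earlier steps, and put
\[
\tilde\tau_k=h\lfloor\tau_k/h+\vartheta\rfloor,\qquad w_k=\tilde\tau_k-\tau_k .
\]
The sequence $\tilde\tau_k$ is nondecreasing, so the new free times lie in $h\NN_0$, and those equal to zero remain zero. Moreover $|w_k|<h$, $\EE w_k=0$ and $\EE w_k^2\le h^2/4$. Hence $\EE|w_kw_l|\le h^2/4$ for all $k,l$.

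Differentiation in $\tau_K$ multiplies $V$ by $A$ from the left. Differentiation in $\tau_{k-1}$, $1\le k\le K$, replaces $Y_k$ by the commutator $[Y_k,A]$. Let $T_k$ be the duration of $Y_k$. The Leibniz rule, the identity $[e^{tB},A]=\int_0^te^{(t-u)B}[B,A]e^{uB}\,du$ and~\eqref{eq.ref} give
\[
\|[Y_k,A]\|\le2\alpha^2T_k\,e^{\alpha T_k},\qquad
\bigl\|[[Y_k,A],A]\bigr\|\le\bigl((2\alpha^2T_k)^2+4\alpha^3T_k\bigr)e^{\alpha T_k}.
\]
Therefore, on the segment between $\tau$ and $\tilde\tau$, we have $\|\partial_k\partial_lV\|\le M_{kl}$ with numbers $M_{kl}$ that do not depend on $\vartheta$ and satisfy
\[
\sum_{k,l}M_{kl}\le e^{1/2}\Bigl[\Bigl(\alpha+2\alpha^2\sum_kT_k\Bigr)^2+4\alpha^3\sum_kT_k\Bigr]\le6e^{1/2}\alpha^2 .
\]
In Taylor's formula the linear term has mean zero. Thus
\[
\|\EE V(\tilde\tau)-V(\tau)\|\le\tfrac12\cdot\tfrac{h^2}4\cdot6e^{1/2}\alpha^2=\tfrac34e^{1/2}\alpha^2h^2 .
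\]

After $n$ steps we have a random window $\tilde W$ with all free times in $h\NN_0$. By~\eqref{eq.grid} and~\eqref{eq.ref},
\[
\|W\|_\circ\le\EE\|\tilde W\|_\circ+e^m\|W-\EE\tilde W\|\le1+\tfrac34e^{1/2+5m}nh^2\le1+\tfrac43nh^2 .
\]
Lemma~\ref{l.cut} gives $\sigma\le\frac43nh^2/(\frac13-\frac1{70})\le5nh^2$.
\end{proof}

\subsection{Rounding for a quadratic form}

For arbitrary control sets every mode may occur only once in a window, and the preceding argument gives nothing. We use instead the form of the Hessian with respect to the free times: its lower triangle coincides with that of a matrix of rank at most $d$. A positive semidefinite matrix of this kind admits a rounding whose cost does not depend on its size.

\begin{lemma}\label{l.key}
Let $Q\ge2$, and let $\bxi_k,\bet_k\in\RR^d$, $k=1,\ldots,N$, have Euclidean norms at most $Q$. Suppose that the symmetric matrix $G$ defined by
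\[
G_{kl}=(\bet_k,\bxi_l),\qquad k\ge l,
\]
is positive semidefinite and that $G_{kk}\le1$ for all $k$. Then every $\theta\in[0,1]^N$ has a rounding $c$ such that
\[
\EE(Gc,c)\le Cd\ln Q,\qquad
\EE\Bigl|\sum_{l\le k}c_l\bxi_l\Bigr|^2+\EE\Bigl|\sum_{l\le k}c_l\bet_l\Bigr|^2\le CdQ^2\quad(1\le k\le N).
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=Q^{-2}$ and $\bu_k=\bxi_k+\varepsilon\bet_k$. Define the symmetric matrix $G'$ by $G'_{kl}=(\bet_k,\bu_l)$ for $k\ge l$. Then
\[
(G'c,c)=(Gc,c)+\varepsilon\Bigl|\sum_lc_l\bet_l\Bigr|^2 .
\]

\emph{A monotone family of matrices.} For $\bz\in\RR^d$ and $c\in\RR^N$ let
\[
\phi(c,\bz)=2\Bigl(\sum_lc_l\bet_l,\bz\Bigr)-(G'c,c).
\]
This function is concave in $c$. It does not exceed $|\bz|^2/\varepsilon$, because $G\succeq0$. Its maximum over the vectors $c$ supported on $\{k,\ldots,N\}$ is therefore a quadratic form $(R_k\bz,\bz)$ with a symmetric matrix $R_k$, and
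\[
\varepsilon^{-1}I\succeq R_1\succeq\dots\succeq R_N\succeq R_{N+1}=0 .
\]
Let $c$ be supported on $\{k,\ldots,N\}$ and let $\be_k$ be the $k$th basis vector. Since $G'_{lk}=(\bet_l,\bu_k)$ for $l\ge k$, we have
\[
\phi(c+t\be_k,\bz+t\bu_k)=\phi(c,\bz)+2t(\bet_k,\bz)+t^2(\bet_k,\bu_k).
\]
Maximizing over $c$ and comparing the terms linear in $t$, we get $R_k\bu_k=\bet_k$. Hence $G'_{kl}=(R_{\max(k,l)}\bu_k,\bu_l)$ for all $k,l$. With $\Delta_k=R_k-R_{k+1}\succeq0$ and $\bU_k=\sum_{l\le k}c_l\bu_l$, this gives, for every $c\in\RR^N$,
\begin{equation}\label{eq.squares}
(Gc,c)\le(G'c,c)=\sum_{k=1}^N(\Delta_k\bU_k,\bU_k).
\end{equation}

\emph{The rounding.} In $(\RR^d)^{N+3}$ consider the vectors
\[
\bv_l=\bigl(0,\ldots,0,\ \Delta_l^{1/2}\bu_l,\ldots,\Delta_N^{1/2}\bu_l,\ \sqrt\varepsilon\,\bu_l,\ \sqrt\varepsilon\,\bxi_l,\ \sqrt\varepsilon\,\bet_l\bigr).
\]
We have $\sum_{k\ge l}(\Delta_k\bu_l,\bu_l)=G'_{ll}\le2$ and $|\bu_l|\le2Q$, so $|\bv_l|^2\le8$. Let $c$ be the rounding that Lemma~\ref{l.round} provides for the vectors $\bv_l/\sqrt8$. The last two blocks give the second assertion of the lemma.

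Put $S_k=R_k+\varepsilon I$. For $\bz\in\RR^d$ apply Lemma~\ref{l.round} to the $k$th partial sum and to
\[
\bze=\bigl(0,\ldots,0,\ \Delta_k^{1/2}\bz,\ldots,\Delta_N^{1/2}\bz,\ \sqrt\varepsilon\,\bz,\ 0,\ 0\bigr).
\]
Here $|\bze|^2=(S_k\bz,\bz)$, and $(\bv_l,\bze)=(\bu_l,S_k\bz)$ for $l\le k$. Thus $\EE(\bU_k,S_k\bz)^2\le C(S_k\bz,\bz)$ for all $\bz$, that is, $\EE\,\bU_k\bU_k^\top\preceq CS_k^{-1}$. By~\eqref{eq.squares} and the concavity of $\ln\det$,
\[
\EE(Gc,c)\le C\sum_k\operatorname{tr}\bigl(S_k^{-1}(S_k-S_{k+1})\bigr)
\le C\sum_k\ln\frac{\det S_k}{\det S_{k+1}}\le Cd\ln(1+Q^4).\qedhere
\]
\end{proof}

\subsection{Arbitrary control sets}\label{ss.d}

The bound in Lemma~\ref{l.key} depends on $Q$ only logarithmically, which allows windows of length $\ln d$. We move the free times to a maximum point of a penalized functional. There the Hessian has a sign and few free times are off the grid, and these are rounded by Lemma~\ref{l.key}.

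\begin{proof}[Proof of~\eqref{eq.d}]
Put $L=1+\ln d$. If $m\ge\frac12$ or $hL\ge1$, then~\eqref{eq.known} gives $\sigma\le Lh^2$. So assume that $m<\frac12$ and $hL<1$. By Lemma~\ref{l.cut}, it suffices to prove that
\begin{equation}\label{eq.goal}
\|W(s^*)\|_\circ\le1+CdL^2h^2
\end{equation}
for every window $W(s^*)$ of duration at most $L$. Fix such a window, and keep its modes $A_0,\ldots,A_N$ while varying the free times. Choose $\bx$ with $\|\bx\|_{A_0}=1$, and $\bp$ of norm one in the dual of $\|\cdot\|_{A_N}$, such that the function
\[
F(s)=(\bp,W(s)\bx)
\]
satisfies $F(s^*)=\|W(s^*)\|_\circ$. By~\eqref{eq.grid}, $|F|\le1$ on $h\NN_0^{N+1}$.

\medskip\noindent\emph{Step 1. The penalized problem.}
Let $\Sigma(s)=\sum_ks_k$ and $\Omega=\{s\ge0:\ \Sigma(s)\le3L\}$. By~\eqref{eq.multi} and~\eqref{eq.known}, we have $|F|\le e^{12hL/7}<6$ on $\Omega$. Likewise $|\partial_k^2F|<6$ on $\Omega$, since the derivative inserts the factor $A_k^2$ next to $e^{s_kA_k}$, and $\|A_k^2\|_{A_k}\le1$. Put
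\[
H(s)=F(s)-3\bigl(\Sigma(s)-\Sigma(s^*)\bigr)^2,\qquad
\Psi(s)=h^2\sum_k\{s_k/h\}\bigl(1-\{s_k/h\}\bigr),
\]
where $\{\cdot\}$ is the fractional part. For $\kappa>0$ let
\[
g(\kappa)=\max_\Omega\,(H-\kappa\Psi).
\]
Let $s$ be a maximum point, and let $J=\{k:\ s_k\notin h\NN_0\}$. Where $\Sigma=3L$, we have
\[
H-\kappa\Psi\le6-12L^2<-1-3L^2\le H(0)-\kappa\Psi(0).
\]
Hence $\Sigma(s)<3L$, and $s$ is an unconstrained local maximum in the variables $s_k$, $k\in J$. In these variables $\Psi$ is smooth near $s$ with Hessian $-2I$. Therefore
\begin{equation}\label{eq.hess}
G:=-\bigl(\partial_k\partial_lH(s)\bigr)_{k,l\in J}\succeq2\kappa I,\qquad G_{kk}\le12 .
\end{equation}

\medskip\noindent\emph{Step 2. The structure of $G$.}
Let $W_k$ be the part of $W(s)$ from $e^{s_0A_0}$ up to and including $e^{s_kA_k}$. Put $\hat A_k=W_k^{-1}A_kW_k$ and $\bq=W(s)^\top\bp$. Then, for all $c\in\RR^{N+1}$,
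\begin{equation}\label{eq.pull}
F(s+c)=\bigl(\bq,\ e^{c_N\hat A_N}\cdots e^{c_0\hat A_0}\bx\bigr).
\end{equation}
So $G_{kl}=6-(\bq,\hat A_k\hat A_l\bx)=12(\bet_k,\bxi_l)$ for $k\ge l$, where
\[
\bxi_k=\begin{pmatrix}\hat A_k\bx\\1\end{pmatrix},\qquad
\bet_k=\frac1{12}\begin{pmatrix}-\hat A_k^\top\bq\\6\end{pmatrix}\qquad\text{in }\RR^{d+1}.
\]
The duration of $W(s)$ is at most $4L$, so~\eqref{eq.ref} gives $\|W_k^{\pm1}\|\le e^{4eL}$. By John's theorem we may choose coordinates in which $|\cdot|\le\|\cdot\|\le\sqrt d\,|\cdot|$. Then the Euclidean norms of all $\hat A_k$, $\bxi_k$, $\bet_k$ are at most $Q=e^{C_0L}$, where $C_0$ is an absolute constant. We may assume $Q\ge d+1$. Thus Lemma~\ref{l.key} applies to $G/12$ in dimension $d+1$, and its roundings satisfy $\EE(Gc,c)\le CdL$.

Apply it first with $\theta=(\frac12,\ldots,\frac12)$. Then $|c|^2=|J|/4$, and~\eqref{eq.hess} gives
\begin{equation}\label{eq.count}
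|J|\le D/\kappa,\qquad D=C_1dL,
\end{equation}
with an absolute constant $C_1\ge1$. This holds for every $\kappa>0$ and every maximum point.

\medskip\noindent\emph{Step 3. Raising the penalty.}
Put $\kappa_i=2^iDh$. Since $\Psi(s^*)\le h\Sigma(s^*)\le hL$, we have $g(\kappa_0)\ge F(s^*)-DLh^2$. At a maximum point for $\kappa_i$, inequality~\eqref{eq.count} gives $\kappa_i\Psi\le\kappa_i|J|h^2/4\le Dh^2/4$. Using that point as a competitor for $\kappa_{i+1}=2\kappa_i$, we obtain $g(\kappa_{i+1})\ge g(\kappa_i)-Dh^2/4$.

From now on let $s$ be a maximum point for $\kappa_i$ with $i=\lceil4\log_2Q\rceil\le CL$. Then
\begin{equation}\label{eq.sparse}
H(s)\ge g(\kappa_i)\ge F(s^*)-CdL^2h^2,\qquad h|J|\le2^{-i}\le Q^{-4}.
\end{equation}

\medskip\noindent\emph{Step 4. Rounding the remaining times.}
If $J$ is empty, then $H(s)\le1$ and~\eqref{eq.goal} follows. Otherwise apply Lemma~\ref{l.key} with $\theta_k=\{s_k/h\}$, $k\in J$. Multiply the rounding by $h$, extend it by zero outside $J$, and call the result $c$. Then $s+c\in h\NN_0^{N+1}$, so $H(s+c)\le F(s+c)\le1$. Since $\EE c=0$,
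\begin{equation}\label{eq.taylor}
1\ \ge\ \EE H(s+c)=H(s)-\tfrac12\EE(Gc,c)+\EE\sum_{j\ge3}F_j ,
\end{equation}
where $F_j$ is the part of degree $j$ in $c$ of~\eqref{eq.pull}. Here $\EE(Gc,c)\le CdLh^2$.

It remains to bound the terms $F_j$. Let $J=\{k_1<\dots<k_M\}$, and define $B(t)=c_{k_l}\hat A_{k_l}$ for $l-1\le t<l$. The product in~\eqref{eq.pull} is the value at time $M$ of the solution of $\dot X=B(t)X$, $X(0)=I$. The Peano--Baker series gives
\[
F_j=\int_{0<t_1<\dots<t_j<M}\bigl(\bq,B(t_j)\cdots B(t_1)\bx\bigr)\,dt_1\cdots dt_j .
\]
Put $\bz(t)=\int_0^tB(u)\bx\,du$ and $\by(t)=\int_t^MB(u)^\top\bq\,du$. For $j\ge3$, integration in $t_1$ and $t_j$ yields
\[
F_j=\int_{0<t_2<\dots<t_{j-1}<M}\bigl(\by(t_{j-1}),B(t_{j-1})\cdots B(t_2)\bz(t_2)\bigr)\,dt_2\cdots dt_{j-1}.
\]
The functions $\bz(t)$ and $\by(0)-\by(t)$ interpolate linearly the partial sums of $c_k\hat A_k\bx$ and $c_k\hat A_k^\top\bq$. By Lemma~\ref{l.key}, both $\EE|\bz(t)|^2$ and $\EE|\by(t)|^2$ are at most $CQ^3h^2$. Also $|B(t)|\le hQ$. The Cauchy--Schwarz inequality and~\eqref{eq.sparse} now give
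\[
\sum_{j\ge3}\EE|F_j|\le CQ^3h^2\sum_{j\ge3}\frac{(hQM)^{j-2}}{(j-2)!}\le CQ^3h^2\bigl(e^{Q^{-3}}-1\bigr)\le Ch^2 .
\]
By~\eqref{eq.taylor}, $H(s)\le1+CdLh^2$. Together with~\eqref{eq.sparse}, this proves~\eqref{eq.goal}.
\end{proof}

\subsection{The a priori estimate}

We bound $a$ by the spectral radii of the modes. The use of Markov--Bernstein inequalities for exponential sums to control a discretization goes back to~\cite{PJ16}; see also~\cite{P22}. We need a version for complex spectra.

\begin{lemma}\label{l.markov}
Let $\|\cdot\|$ be any norm in $\RR^d$. If $\|e^{hA}\|\le1$ and $1300\,dh\rho(A)\le1$, then $\|A\|\le1300\,d\rho(A)$.
\end{lemma}

\begin{proof}
We first show that a matrix $B$ with $\|e^{tB}\|\le1$ for all $t\ge0$ satisfies $\|B\|\le324\,d\rho(B)$. By scaling, it suffices to deduce $\|B\|\le324d$ from $\rho(B)\le1$.

Let $f(t)=(\bp,e^{tB}\bx)$, where $\bx$ has norm one and $\bp$ has dual norm one. The Laplace transform of $f$ is $(\bp,(\lambda I-B)^{-1}\bx)=P(\lambda)/\chi(\lambda)$, where $\chi$ is the characteristic polynomial of $B$ and $\deg P<d$. On the disc $|\lambda-2|\le1$ we have $|P/\chi|\le1$ and $|\chi|\le4^d$, so $|P|\le4^d$. By the maximum principle, $|P|\le4^d\,4^{d-1}$ on the disc $|\lambda-2|\le4$. That disc contains the circle $|\lambda|=2$, on which $|\chi|\ge1$. Hence
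\[
|f^{(k)}(0)|=\Bigl|\frac1{2\pi i}\oint_{|\lambda|=2}\lambda^k\,\frac{P(\lambda)}{\chi(\lambda)}\,d\lambda\Bigr|\le2^k16^d .
\]
On $[0,d]$, the function $f$ therefore differs from its Taylor polynomial of degree $9d$ by at most
\[
16^d\sum_{k>9d}\frac{(2d)^k}{k!}\le16^de^{-9d}e^{2ed}<1 .
\]
That polynomial is thus bounded by $2$ on $[0,d]$. Markov's inequality gives $|f'(0)|\le2(9d)^2\cdot2/d=324d$, as claimed.

Now let $B=(e^{hA}-I)/h$. Then $\|e^{tB}\|\le e^{-t/h}\exp(t\|e^{hA}\|/h)\le1$ and $\rho(B)\le2\rho(A)$. So $\|B\|\le648\,d\rho(A)$ and $\|hB\|\le\frac12$. Since $\rho(hA)<\ln2$, the power series of $\ln(I+hB)$ converges to $hA$. Hence $\|A\|\le2\|B\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.apriori}]
Suppose that $1300\,dhr<1$. Take $\mu>\sigma_h$ so close to $\sigma_h$ that $r'=r+\mu-\sigma_h$ satisfies the same inequality, and take a $\mu$-multinorm (Lemma~\ref{l.exist}). Lemma~\ref{l.markov}, applied to $A-\mu I$ in the norm $\|\cdot\|_A$, gives $a\le1300\,dr'$. By Theorem~\ref{th.main}, $\sigma\le\mu+C\nu d^3r'^3h^2$. Letting $\mu\downarrow\sigma_h$ proves the second assertion.

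Every admissible product satisfies $\bigl|\ln\|\Pi\|\bigr|\le\|\cA\|\,T(\Pi)$. Hence $|\sigma|$ and $|\sigma_h|$ are at most $\|\cA\|$, and $r\le2\|\cA\|$. This gives~\eqref{eq.apriori} when $1300\,dhr<1$. In the remaining case $2600\,dh\|\cA\|\ge1$, and $\sigma-\sigma_h\le2\|\cA\|\le Cd^2\|\cA\|^3h^2$.
\end{proof}

\section{Examples. Sharpness of the estimates}\label{sec.ex}

\begin{example}[The order in $h$]\label{ex.order}
Let $\cA=\{A,A^\top\}$ with $A\neq A^\top$, and let $\varphi(t)=\ln|e^{tA}|$. The Euclidean operator norm is submultiplicative, and $\rho(XX^\top)=|X|^2$. Hence
\[
\sigma=\sup_{t\ge m,\ t>0}\frac{\varphi(t)}t,\qquad
\sigma_h=\sup_{t\in m+h\NN_0,\ t>0}\frac{\varphi(t)}t .
\]

For $A=\begin{pmatrix}0&1\\0&0\end{pmatrix}$ we have $\varphi(t)=\operatorname{arsinh}(t/2)$, and $\varphi(t)/t$ decreases. For $m=0$ this gives
\[
\sigma-\sigma_h=\frac12-\frac{\operatorname{arsinh}(h/2)}h=\frac{h^2}{48}+O(h^4).
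\]
In the same way $\sigma(0)-\sigma(m)=m^2/48+O(m^4)$.

For $m>0$ we may rescale time and assume $m=\pi$. Take $A=\begin{pmatrix}0&2\\-1/2&0\end{pmatrix}$. Then $\varphi(t)=\operatorname{arsinh}(\frac34|\sin t|)$ is $\pi$-periodic, and $\varphi''<0$ on $(\pi,2\pi)$. So on $[\pi,\infty)$ the function $\varphi(t)/t$ has a unique and nondegenerate maximum at some $t^*\in(\pi,2\pi)$, and it is at most $\frac23\sigma$ for $t\ge2\pi$. For $h=(t^*-\pi)/(k+\frac12)$, $k\in\NN_0$, the grid is at distance $h/2$ from $t^*$. Therefore $\limsup_{h\to0}h^{-2}(\sigma-\sigma_h)>0$.
\end{example}

\begin{example}[The dependence on $n$ and $d$]\label{ex.dim}
Let $m=0$, $0<h\le1$ and $n=d=k+1\ge2$. We construct a positive system that has an extremal norm with $a=2$ and satisfies
\begin{equation}\label{eq.lower}
\sigma-\sigma_h\ \ge\ \min\Bigl\{\frac{(n-1)h^2}{128},\ \frac h8\Bigr\}.
\end{equation}
Let $\be_0,\ldots,\be_k$ be the standard basis and let $\one$ be the vector of ones. Put
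\[
\beta=1-\frac{\ln(1+h)}h=h\int_0^1\frac{t\,dt}{1+ht}\ \in\ \Bigl[\frac h4,\,1\Bigr),
\]
and consider the Metzler matrices
\[
A_0=\be_0\one^\top-I,\qquad A_j=(\beta-1)I+\be_j\one^\top-\be_j\be_j^\top\quad(j=1,\ldots,k).
\]
The mode $A_0$ preserves the mass $M=(\one,\bx)$. In the mode $A_j$, $j\ge1$, we have $\dot M=\beta M-x_j$ and $\dot x_j=M+(\beta-2)x_j$, whence
\[
M(t)=e^{(\beta-1)t}\bigl((1+t)M(0)-t\,x_j(0)\bigr).
\]
All matrices $e^{hA_j}$ are nonnegative, so $\|e^{hA_j}\|_1=1$ for $j=0,\ldots,k$ by the choice of $\beta$. Since $\rho(e^{hA_0})=1$, we get $\sigma_h=0$. Thus the $\ell_1$-norm is extremal, and $a=\max_j\|A_j\|_1=2$.

Let $\theta=\min\{\beta/4,\,1/k\}$ and $\bar A=(1-k\theta)A_0+\theta\sum_{j\ge1}A_j$. By the Lie--Trotter formula, $\sigma$ is not smaller than any real eigenvalue of this convex combination. Along $\dot\bx=\bar A\bx$, the quantities $M$ and $X=\sum_{j\ge1}x_j$ satisfy
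\[
\dot M=k\theta\beta M-\theta X,\qquad\dot X=k\theta M+(k\theta\beta-1-\theta)X .
\]
Hence $k\theta\beta+\lambda$ is an eigenvalue of $\bar A$ for each root $\lambda$ of $\lambda^2+(1+\theta)\lambda+k\theta^2$. This polynomial is positive at $0$. It is negative at $-2k\theta^2$, because $4k\theta^2\le1$. Therefore
\[
\sigma\ge k\theta(\beta-2\theta)\ge\tfrac12k\theta\beta=\min\Bigl\{\frac{k\beta^2}8,\frac\beta2\Bigr\},
\]
which gives~\eqref{eq.lower}.

Compare~\eqref{eq.lower} with~\eqref{eq.n} and with the linear bound in~\eqref{eq.known}. For unrestricted systems of $n\ge2$ modes, of any dimension and with $ah\le1$, the largest possible error equals $\min\{na^3h^2,\ a^2h\}$ up to absolute constant factors. So the linear rate does occur, but only for families whose dimension and number of modes both grow as $h\to0$.
\end{example}

\end{document}
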